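\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\ts}{\textsection}
\newcommand{\adj}{\mathbin{\text{---}}}

\title{A short classification of one-vertex Moebius--Kantor cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barr\'e and Pichot that there are exactly two non filling Moebius--Kantor group cobordisms with one vertex and collars of type $ST$.
\end{abstract}

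\maketitle

\section{Introduction}

This paper concerns the group cobordisms of Barr\'e and Pichot \cite{surgery}. These are 2-complexes which can be glued to one another along \emph{collars} without altering the links of their interior vertices. The main result of \cite{surgery} on group cobordisms classifies the smallest ones of Moebius--Kantor type, also called of rank $\frac74$. There are two of them, and they can be composed in any order. This is the source of the infinite families of groups and of the diffuse invariant measure found in \cite{surgery}, and of the random groups of \cite{random}.

The only earlier proof that we know is the original one \cite[\ts 12]{surgery}, which is a search inside the Moebius--Kantor graph. Each collar determines a path of length 3 in this graph. By an argument from \cite{rd}, the automorphism group has two orbits of such paths. For each orbit one computes the complement of a neighbourhood of the first path, and locates the second path in it. The loops and the faces are then found on drawings, by comparison with the local patterns produced by the two types of collars.

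We proceed in the opposite order, and find the faces first. The argument rests on one observation: \emph{in a bipartite graph of girth 6, a cycle of length at most 7 is a hexagon}. It shows that a face outside the collars cannot have all its sides on one collar, which leaves two possibilities for these faces. It also tells us where the collars are attached. The two paths never have to be located in the graph, and we need neither its automorphism group nor a separate discussion of the two types of collars. The graph itself is consulted only to check that the two cobordisms exist.

Some ingredients come from earlier work. The definitions are those of \cite{surgery}, and so is the decomposition of the nerve into two paths, which we prove again in Lemma \ref{L - paths}. Presentations of the two cobordisms were extracted from the original proof in \cite[\ts 2]{random}, where the symmetry \eqref{E - reversal} also appears. Reading faces as triples of edges in the link is standard; see \cite{links} for its use in computer searches. The proof below does not rely on any result of these papers.

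\section{Structure of the paper and main result}

The terminology is recalled in \ts\ref{S - definitions}. Our aim is the following statement, which is \cite[Theorem 12.1]{surgery}.

\begin{theorem*}[See Theorem \ref{T - main}]
Up to isomorphism, there are exactly two one-vertex non filling group cobordisms of Moebius--Kantor type with connected collars of type $ST$. Each is isomorphic to its dual. Their four collars are isomorphic to a single collar, which is self-dual and of type $S$.
\end{theorem*}

The two cobordisms are written down in \ts\ref{S - existence}. The observation on hexagons is put to use in \ts\ref{S - hexagon}, and we deduce in \ts\ref{S - classification} that there is no other cobordism.

\tableofcontents

\section{Collars and cobordisms}\label{S - definitions}

All faces are equilateral triangles, and complexes may have loops and multiple edges. We write $\bar a$ for the opposite of an oriented edge $a$, and denote a face by its boundary word. An oriented loop $a$ has an initial end $a^-$ and a terminal end $a^+$, which are vertices of the link. The three corners of a face $abc$ bounded by loops are the edges
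\[
a^+\adj b^-,\qquad b^+\adj c^-,\qquad c^+\adj a^-
\]
of the link.

The \emph{Moebius--Kantor graph} has vertex set $\mathbb Z/16\mathbb Z$, with an edge from $i$ to $i+1$ for every $i$, and from $i$ to $i+5$ for every odd $i$. It is cubic and bipartite, and its girth is 6.

We state the definitions of \cite[\ts\ts 5, 8, 10]{surgery} in the form that they take for these complexes.

\begin{definition}
A \emph{collar} is an open subset $C\simeq H\times(0,1)$ of a 2-complex, made of open edges and open faces, whose two boundaries $\del^-C$ and $\del^+C$ are disjoint. The vertices of the graph $H$, called the \emph{nerve}, are the edges of $C$, which run from one boundary to the other. The edges of $H$ are the faces of $C$. Such a face has two sides in $C$, its \emph{apex} on one boundary, and its \emph{base} on the other.
\end{definition}

An isomorphism of collars is an isomorphism of their closures which respects $\del^-$ and $\del^+$. The \emph{dual} collar is obtained by exchanging $\del^-$ and $\del^+$. A collar has \emph{type $S$} if $H$ is a square with two opposite edges doubled, \emph{type $T$} if $H$ is the complete graph on four vertices, and \emph{type $ST$} in either case.

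\begin{definition}
A \emph{non filling group cobordism with one vertex} is a 2-complex $Z$ with two nonempty collars $C$ and $D$, such that
\[
\del Z=\del^-C\sqcup\del^+D,
\]
the graphs $\del^+C$ and $\del^-D$ do not meet $\del Z$, and exactly one vertex $x$ lies outside $\del Z$. As in \cite{surgery}, where $Z$ is treated as a model geometry with center $x$, the edges which do not contain $x$ are those of $\del Z$, and each of them lies in a single face.

The cobordism has \emph{Moebius--Kantor type} if the link $L$ of $x$ is the Moebius--Kantor graph, and the other links have no cycle of length less than 6.
\end{definition}

The last condition is nonpositive curvature. It holds whenever $Z$ lies in a complex all of whose links are Moebius--Kantor graphs, which is the setting of \cite{surgery}, and we shall see that the two examples do lie in such complexes.

Isomorphisms of cobordisms are isomorphisms of triples $(Z,C,D)$. The \emph{dual} cobordism is obtained by dualizing the collars and exchanging them. Thus $Z$ is self-dual if some automorphism of $Z$ exchanges $C$ and $D$.

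The \emph{core} of $Z$ consists of $x$, the loops at $x$, and the faces bounded by these loops. Its link is a subgraph $K$ of $L$.

\section{Two cobordisms}\label{S - existence}

Let $a,b,c$ be three distinct oriented loops at $x$. Add a vertex $y$, three loops $r,s,t$ at $y$, four edges $p_1,\dots,p_4$ from $x$ to $y$, and the six faces
\[
p_1r\bar p_2,\quad p_2s\bar p_3,\quad p_3t\bar p_4,\qquad
ap_2\bar p_1,\quad bp_4\bar p_1,\quad cp_4\bar p_3.
\]
We denote the resulting collar by $[a,b,c]$. It adds to the link of $x$ the path $p_1p_2p_3p_4$ and six edges, which join
\begin{equation}\label{E - attach}
(a^-,a^+)\text{ to }(p_1,p_2),\quad (b^-,b^+)\text{ to }(p_1,p_4),\quad (c^-,c^+)\text{ to }(p_3,p_4).
\end{equation}
Numbering the $p_i$ backwards gives
\begin{equation}\label{E - reversal}
[a,b,c]=[\bar c,\bar b,\bar a].
\end{equation}

In the nerve, the faces with apex $x$ form the path $p_1p_2p_3p_4$, and those with apex $y$ form the path $p_2p_1p_4p_3$. So the collar has type $S$. The permutation $(12)(34)$ exchanges these paths. Since the six bases are distinct, it induces an automorphism of the closure which exchanges $x$ and $y$. So the collar is self-dual.

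\begin{definition}
Let $X$ and $Y$ be the cobordisms with the following cores and collars.
\[
\begin{array}{c|c|c|c|c}
 &\text{loops at }x&\text{faces of the core}&C&D\\ \hline
X& e,g,h,k& eeg,\ ehk&[k,h,g]&[g,k,h]\\
Y& e,f,g,h& efg,\ feh&[h,e,g]&[g,f,h]
\end{array}
\]
\end{definition}

The links of the two cores are, respectively,
\begin{gather}
g^-\adj e^+\adj h^-,\qquad g^+\adj e^-\adj k^+,\qquad e^+\adj e^-,\qquad h^+\adj k^-,\label{E - KX}\\
g^+\adj e^-\adj f^+\adj g^-,\qquad h^-\adj e^+\adj f^-\adj h^+.\label{E - KY}
\end{gather}

\begin{proposition}\label{P - existence}
The cobordisms $X$ and $Y$ have Moebius--Kantor type. They are self-dual, and are not isomorphic to each other.
\end{proposition}

\begin{proof}
Write $p_i$ for the edges of $C$ and $q_i$ for those of $D$, and number the vertices of the link of $x$ as follows.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|*{16}{c}}
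 &1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
X&p_3&p_2&p_1&k^-&q_1&g^-&e^+&h^-&q_3&q_2&g^+&e^-&k^+&q_4&h^+&p_4\\
Y&p_1&p_2&p_3&p_4&g^+&e^-&f^+&g^-&q_1&q_2&q_3&q_4&h^+&f^-&e^+&h^-
\end{array}
\]
In each case the 24 edges listed above, six for the core and nine for each collar, become the 24 edges of the Moebius--Kantor graph. The link of a boundary vertex is a path with six pendant edges, which is a tree.

The involution $(e,g,h,k)\mapsto(\bar e,\bar g,\bar k,\bar h)$ preserves the core of $X$, and exchanges its collars by \eqref{E - reversal}. The involution $(e,f,g,h)\mapsto(f,e,h,g)$ does the same for $Y$. Finally, $X$ has a face with a repeated side and $Y$ has none.
\end{proof}

\begin{remark}
Gluing three copies of $X$, or of $Y$, cyclically along their closed collars embeds it in a complex all of whose links are Moebius--Kantor graphs. The presentations $X_{00}$ and $Y_{00}$ of \cite[\ts 2]{random} are recovered by putting $(e,g,h,k)=(1,2,3,4)$ and $(h,f,e,g)=(1,2,3,4)$, respectively.
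\end{remark}

\section{The hexagon lemma}\label{S - hexagon}

From now on $(Z,C,D)$ is a one-vertex non filling cobordism of Moebius--Kantor type, with collars of type $ST$. Whatever is proved for $C$ holds for $D$ as well. We say that a loop at $x$ is \emph{on $C$} if it is the base of a face of $C$, and then we say the same of its two ends.

\begin{lemma}\label{L - paths}
In the nerve of $C$, the faces with apex $x$ form a path of length 3, and so do the faces with apex in $\del Z$. Each boundary of $C$ is a bouquet of three loops.
\end{lemma}

\begin{proof}
Each of the two families of faces embeds in the links of its apexes. The nerve has only four vertices, so both families are forests. They have six edges in all, so both are spanning trees. As the nerve is cubic, neither tree has a vertex of degree 3, and both are paths.

Since the second path is connected, the four edges of $C$ have the same extremity in $\del Z$. The three bases in $\del Z$ are distinct because a boundary edge lies in a single face. The three faces with apex in $\del Z$ have six corners at $x$, which join the first path to the ends of their bases. If two of these corners reached the same end, $L$ would have a cycle of length at most 5. So these three bases are distinct too.
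\end{proof}

Number the edges of $C$ so that the first path is $p_1p_2p_3p_4$. We may choose either direction. Every end $u$ on $C$ is adjacent in $L$ to exactly one $p_i$.

\begin{definition}
This index $i$ is the \emph{position} $\pi_C(u)$ of $u$. The position of an oriented loop $a$ on $C$ is the pair $(\pi_C(a^-),\pi_C(a^+))$.
\end{definition}

Since $L$ is cubic, the six ends on $C$ have positions $1,1,2,3,4,4$. By Lemma \ref{L - paths}, the positions determine the collar together with its attachment to the core. In particular, $C=[a,b,c]$ if $a,b,c$ have positions $(1,2)$, $(1,4)$, $(3,4)$, as in \eqref{E - attach}.

\begin{lemma}[Hexagon lemma]\label{L - hexagon}\mbox{}
\begin{enumerate}[a)]
\item If two distinct ends $u,v$ on $C$ are joined in $K$ by a path of length $d\in\{1,2\}$, then
\[
|\pi_C(u)-\pi_C(v)|=4-d.
\]
\item The edges of $K$ with both extremities on $C$ are pairwise disjoint, and there are at most two of them.
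\item No loop has position $(i,i)$, $(2,3)$ or $(3,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The given path closes up through $p_1p_2p_3p_4$ into a cycle of length
\[
d+2+|\pi_C(u)-\pi_C(v)|\leq 7.
\]
This length is even and at least 6, so it equals 6.

b) By a), such an edge joins position 1 to position 4. If two of them had a common vertex, their other extremities would have the same position, contrary to a). Only two ends have position 1, so there are at most two such edges.

c) A loop in position $(i,j)$ is the base of a face joining $p_i$ to $p_j$ in the second path of Lemma \ref{L - paths}. This path has length 3, and its extremities are $p_2$ and $p_3$.
\end{proof}

\section{Classification of the cobordisms}\label{S - classification}

\begin{theorem}[Barr\'e--Pichot]\label{T - main}
Up to isomorphism, there are exactly two one-vertex non filling group cobordisms of Moebius--Kantor type with connected collars of type $ST$, namely $X$ and $Y$. Each is isomorphic to its dual. Their four collars are isomorphic to a single collar, which is self-dual and of type $S$.
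\end{theorem}

After \ts\ref{S - existence}, it remains to show that $Z$ is isomorphic to $X$ or to $Y$. We begin with the core.

\begin{lemma}\label{L - count}
The complex $Z$ is the union of its core and its two closed collars. The core has four loops and two faces.
\end{lemma}

\begin{proof}
The collars are disjoint, and they contain every face which has a side in $C$, $D$ or $\del Z$. Suppose that some edges from $x$ to a vertex $y\in\del Z$ lie in neither collar. A face which contains one of them has two such edges as its sides at $y$. So these edges span a cubic subgraph of the link of $y$, with at most $16-8=8$ vertices. This is impossible, since a ball of radius 2 in a cubic graph of girth at least 6 has 10 vertices. The first assertion follows.

The eight vertices of $L$ which do not come from the collars are therefore the ends of four loops. Each loop occurs three times as the side of a face. The collars account for six of these twelve sides, and the other six make up two faces.
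\end{proof}

\begin{lemma}\label{L - core}
The core of $Z$ is isomorphic to that of $X$ or to that of $Y$. In the first case the loops on either collar are $g,h,k$. In the second case the loops on $C$ are $e,g,h$, and those on $D$ are $f,g,h$.
\end{lemma}

\begin{proof}
Let $e$ be the loop which is not on $D$, and $f$ the loop which is not on $C$. Every other loop is on both collars, and so occurs just once as a side in the core. A face of the core has three corners in $K$, so by Lemma \ref{L - hexagon} b) its sides cannot all be on one collar. Hence \emph{each face of the core has both $e$ and $f$ among its sides}.

If $e=f$, the two faces have sides $e,e,g$ and $e,h,k$. The first one runs twice through $e$ in the same direction, because $L$ has no cycle of length 1. With suitable orientations, the faces are $eeg$ and $ehk$.

If $e\neq f$, the two faces have sides $e,f,g$ and $e,f,h$. Orient $e,f,g$ so that the first face is $efg$. By Lemma \ref{L - hexagon} b) for $C$, the corner between $e$ and $h$ is disjoint from $g^+\adj e^-$, so it contains $e^+$. By the same statement for $D$, the corner between $h$ and $f$ is disjoint from $f^+\adj g^-$, so it contains $f^-$. With a suitable orientation of $h$, the second face is $feh$.
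\end{proof}

\begin{proof}[Proof of Theorem \ref{T - main}]
We compute the positions for each of the two cores. The letters a) and c) refer to Lemma \ref{L - hexagon}.

\smallskip
\emph{The core of $Y$.} The graph $K$ is \eqref{E - KY}. Each end of $e$ has a neighbour on $C$, so by a) its position is 1 or 4. By c), we may number $C$ so that $e$ has position $(1,4)$. The ends $g^+,g^-$ are at distance 1 and 2 from $e^-$, and the ends $h^-,h^+$ are at distance 1 and 2 from $e^+$. By a), $g$ has position $(3,4)$ and $h$ has position $(1,2)$. Thus $C=[h,e,g]$. Exchanging $e$ with $f$ and $g$ with $h$, we obtain $D=[g,f,h]$. Hence $Z\simeq Y$.

\smallskip
\emph{The core of $X$.} The graph $K$ is \eqref{E - KX}. By a), we may number the edges $p_i$ of $C$ and $q_i$ of $D$ so that, in both collars, $k^-$ has position 1 and $h^+$ has position 4. Then $\pi_C$ and $\pi_D$ restrict to bijections
\[
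\{g^-,h^-,g^+,k^+\}\to\{1,2,3,4\},
\]
which differ by a permutation $\sigma=\pi_D\circ\pi_C^{-1}$. This permutation preserves parity, since $L$ is bipartite and $p_1,q_1$ have the common neighbour $k^-$. It fixes neither 1 nor 4, since this would give a cycle of length 4 through $p_1,k^-,q_1$ or through $p_4,h^+,q_4$. Therefore
\[
\sigma=(13)(24).
\]

By c), the end $h^-$ has position 4 in neither collar, so its two positions are odd. By a), those of $g^-$ are odd as well, and those of $g^+$ and $k^+$ are then even. By c) again, $g$ has position $(3,2)$ in neither collar, and $\sigma$ then excludes $(1,4)$. So $g$ has position $(1,2)$ in one collar and $(3,4)$ in the other. The ends $h^-$ and $k^+$ take the remaining odd and even positions, and the two collars are $[g,k,h]$ and $[k,h,g]$. Hence $Z$ is isomorphic to $X$ or to its dual, and $Z\simeq X$ by Proposition \ref{P - existence}.
\end{proof}

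\begin{remark}
It is observed in \cite[\ts 12]{surgery} that there is no such cobordism of type $\tilde A_2$. The same argument proves this. A cubic nerve forces the link to be the incidence graph of the Fano plane, which is bipartite of girth 6 and has 14 vertices. The count in Lemma \ref{L - count} then gives three loops and one face. All the sides of this face are on $C$, contrary to Lemma \ref{L - hexagon} b).
\end{remark}

\end{document}
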